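\documentclass{article}
\usepackage{amssymb,amsmath,theorem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1. }}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}

\begin{document}
\title{\bf Representing cubic graphs with four slopes\\ and sparse graphs with few slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the vertices of every cubic graph can be placed in the plane so that two of them are adjacent if and only if their line has slope $0$, $2$, $5$ or $\infty$. So the largest slope parameter of a cubic graph is exactly four, which answers a question of Mukkamala and P\'alv\"olgyi. The previous bound was seven. We also locate the density threshold of the problem. Graphs of maximum degree $\Delta$ and fractional arboricity at most $2-\varepsilon$ have slope parameter and slope number $O(\Delta/\varepsilon)$, while at $2+\varepsilon$ the slope parameter is unbounded already for $\Delta=5$. Finally, twelve slopes suffice for almost every $4$-regular graph.
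\end{abstract}

\section{Introduction}
Let $S\subset\R\cup\{\infty\}$ be a finite set of slopes. A {\em representation} of a finite simple graph $G$ with $S$ maps the vertices to distinct points of the plane so that two vertices are adjacent if and only if the slope of their line belongs to $S$. Ambrus, Bar\'at and Hajnal \cite{ABH} defined the {\em slope parameter} of $G$ as the least size of a set with which $G$ can be represented.

We call a representation {\em proper} if edges with a common end have different slopes. In a proper representation no vertex $w$ lies inside an edge $uv$, as $uw$ would be an edge of the same slope. Hence a proper representation also bounds the {\em slope number} of Wade and Chu \cite{WC}, the least number of edge slopes in a straight-line drawing. The slope number puts no condition on the slopes of non-adjacent pairs, whereas a representation has to control all of them.

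For cubic graphs the slope number is well understood. Keszegh, Pach, P\'alv\"olgyi and T\'oth \cite{KPPT1} drew them with five slopes, Mukkamala and Szegedy \cite{MS} drew the connected ones with four, and Mukkamala and P\'alv\"olgyi \cite{MP} drew all of them with the four basic slopes $\{0,1,-1,\infty\}$. For maximum degree five the slope number is unbounded \cite{BMW,PP}.

Less was known about the slope parameter. By \cite{KPPT2}, it is at most seven for graphs of maximum degree three, and at most five if the graph is also connected and not cubic. It was asked in \cite{MP} whether the right value for cubic graphs is four. We prove that it is.

\begin{theorem}\label{cubic}
Every graph of maximum degree at most three can be represented with the slopes $\{0,2,5,\infty\}$. If no component is $K_4$, then the representation can be chosen proper.
\end{theorem}

Three slopes are not enough. Every representation of a triangle-free graph is proper, and the Petersen graph is not $3$-edge-colorable.

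Our main tool replaces the quadratically many conditions on non-adjacent pairs by a single one, that certain determinants have no common factor. This works for any maximum degree. The {\em fractional arboricity} of $G$ is the maximum of $|E(H)|/(|V(H)|-1)$ over its subgraphs $H$ with at least two vertices. The next theorem shows that its critical value is two.

\begin{theorem}\label{sparse}
\begin{enumerate}
\item Let $j\ge2$ be an integer. Every graph of maximum degree $\Delta\ge1$ and fractional arboricity at most $2-1/j$ has a proper representation with any $(2j-1)\Delta$ algebraically independent slopes.
\item For every $\varepsilon>0$, the graphs of maximum degree at most five and fractional arboricity at most $2+\varepsilon$ have unbounded slope parameter.
\end{enumerate}
\end{theorem}

Stars show that the linear dependence on $\Delta$ is necessary. As an example, planar graphs of girth at least five have slope parameter at most $5\Delta$.

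Large $4$-regular graphs have edge density tending to the critical value. We do not settle this case in full, but we do for almost all of them.

\begin{theorem}\label{quartic}
With probability tending to one, a uniformly random $4$-regular graph on $n$ vertices has a proper representation with twelve slopes.
\end{theorem}

We use several known ideas. The duality between drawings with prescribed directions and stresses is classical in rigidity theory \cite{Wh}, and the gains of Section \ref{prelim} are those of a gain graph \cite{Za}. A perfect matching was drawn with parallel edges in \cite{MS}. Ordering the $x$-coordinates along one path and the $y$-coordinates along another goes back to Brass et al.~\cite{Br}, and was applied to the geometric thickness of graphs of degree four in \cite{DEK}. The second part of Theorem \ref{sparse} adapts the counting argument of \cite{BMW}.

Section 2 contains the proof of Theorem \ref{cubic}. The other two theorems are proved in Section 3, which ends with open problems.

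\section{Proof of Theorem \ref{cubic}}

\subsection{Definitions and the Coprimality Theorem}
By a {\em coloring} we mean a proper edge coloring $c\colon E(G)\to\{1,\dots,k\}$ with $k\ge 2$. Color $i$ comes with a nonzero vector $d_i\in K^2$, where $K$ is a field. We write $[a,b]$ for the determinant of two vectors.

\begin{definition}
A {\em flow} assigns to every edge $xy$ vectors $\varphi(x,y)=-\varphi(y,x)$ of the form $\varphi(x,y)=\omega(x,y)d_{c(xy)}$. The scalars $\omega(x,y)\in K$ are its {\em coefficients}, and its {\em excess} at $x$ is $\partial\varphi(x)=\sum_y\varphi(x,y)$. A {\em stress} is a nonzero flow with zero excess at every vertex.
\end{definition}

\begin{definition}
Let $u\ne v$ be vertices and let $i$ be a color such that $uv$ is not an edge of color $i$. An {\em obstruction} of type $(u,v,i)$ is a flow whose excess is zero outside $\{u,v\}$ and is a nonzero multiple of $d_i$ at $u$.
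\end{definition}

The excesses of a flow add up to zero, so an obstruction has $\partial\varphi(v)=-\partial\varphi(u)$. An obstruction of a given type exists if and only if a system of linear equations is solvable, and this is not affected by extending the field.

\begin{lemma}\label{dual}
If $d_1,\dots,d_k\in\R^2$ are pairwise non-parallel and there is no obstruction, then $G$ has a proper representation with their slopes.
\end{lemma}
\begin{proof}
Let $W$ be the space of maps $p\colon V(G)\to\R^2$ with $[d_{c(xy)},p_x-p_y]=0$ for every edge $xy$. The linear forms vanishing on $W$ are the combinations of these equations, that is, the forms
$$\sum_{xy\in E(G)}[\varphi(x,y),p_x-p_y]=\sum_{x\in V(G)}[\partial\varphi(x),p_x],$$
where $\varphi$ is a flow. Thus $[d_i,p_u-p_v]$ does not vanish on $W$, unless $u=v$ or $uv$ is an edge of color $i$. Choose $p\in W$ at which all of these finitely many non-vanishing forms are nonzero. Since $k\ge2$, every pair $u\ne v$ has such a form, so $p$ is injective. It is the required representation.
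\end{proof}

Let $A$ be the matrix of $\partial$. It has two rows for each vertex and a column for each (arbitrarily oriented) edge $xy$, with $d_{c(xy)}$ in the rows of $x$ and $-d_{c(xy)}$ in the rows of $y$. By a {\em minor} we always mean a minor of $A$ of order $|E(G)|$. A stress exists if and only if all minors vanish.

\begin{definition}
Put $d_i=(1,t_i)$ with indeterminates $t=(t_1,\dots,t_k)$. The coloring is {\em coprime} if the minors are not all zero and have no non-constant common factor in $\CC[t]$. Equivalently, the set of points $t\in\CC^k$ at which there is a stress contains no hypersurface.
\end{definition}

\begin{theorem}\label{coprime}
A coprime coloring has no obstruction over $\CC(t)$.
\end{theorem}
\begin{proof}
Take an obstruction of type $(u,v,i)$, scaled so that $\partial\varphi(u)=d_i$. Let $\delta$ be $1$ at $u$, $-1$ at $v$ and $0$ elsewhere. For every vertex $x$ we have
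\begin{equation}\label{eq:excess}
\sum_y\omega(x,y)=\delta(x),\qquad \sum_y t_{c(xy)}\,\omega(x,y)=t_i\,\delta(x).
\end{equation}
Some minor is nonzero, so $\omega$ is the only solution. By Cramer's rule, the reduced denominator of each $\omega(x,y)$ divides every minor. Therefore the coefficients are polynomials.

The system (\ref{eq:excess}) is unchanged if $t$ is replaced by $2t$. By uniqueness $\omega(2t)=\omega(t)$, so the coefficients are constants. Comparing the terms with $t_i$ in the second equation now gives
$$\sum_{y:\ c(xy)=i}\omega(x,y)=\delta(x).$$
The coloring is proper, so each of these sums has at most one term. For $x=u$ we get an edge $uy$ of color $i$ with $\omega(u,y)=1$. For $x=y$ we then get $\delta(y)=-1$. So $uv$ is an edge of color $i$, a contradiction.
\end{proof}

The following two observations help to exclude stresses.

\begin{lemma}\label{forests}
Suppose that every $d_i$ is one of two non-parallel vectors, and that for each of the two the corresponding edges form a forest. Then there is no stress.
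\end{lemma}
\begin{proof}
In the basis given by the two vectors, each coordinate of a stress is a circulation supported on a forest, hence zero.
\end{proof}

Suppose that the $d_i$ are pairwise non-parallel, and let $x$ be a vertex of degree three with colors $i,j,l$. The vectors
$$f_1=[d_j,d_l]d_i,\qquad f_2=[d_l,d_i]d_j,\qquad f_3=[d_i,d_j]d_l$$
add up to zero, and up to a scalar this is their only linear relation. The three values $\varphi(x,y)$ of a flow can be written as $\rho_1f_1,\rho_2f_2,\rho_3f_3$. We call $\rho_1,\rho_2,\rho_3$ the {\em multipliers} at $x$. The excess at $x$ is zero if and only if they are equal.

\begin{lemma}\label{spread}
Let the $d_i$ be pairwise non-parallel, and let $\varphi$ have zero excess on a vertex set $X$ that induces a connected graph. Then either $\varphi$ vanishes on all edges meeting $X$, or all vertices of $X$ have degree three and, after scaling $\varphi$, all coefficients on these edges lie in the multiplicative group generated by the $[d_i,d_j]$, $i\ne j$.
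\end{lemma}
\begin{proof}
At a vertex of zero excess the number of edges with nonzero value is zero or three. In the latter case the multipliers are equal, so the ratios of the three coefficients lie in the group. Now use that $X$ is connected.
\end{proof}

A coloring is {\em acyclic} if any two color classes form a forest together. We need the following result of Basavaraju and Chandran.

\begin{theorem}[\cite{BC}]\label{acyclic}
Every connected graph of maximum degree at most three that is not cubic has an acyclic coloring with four colors.
\end{theorem}

\begin{lemma}\label{smallcut}
Let $G$ be a connected graph of maximum degree at most three that is not a $3$-connected cubic graph. Then $G$ has a coprime coloring with four colors.
\end{lemma}
\begin{proof}
We first find an acyclic coloring that has no stress when $t_1,\dots,t_4$ are distinct complex numbers. By Lemma \ref{spread}, such a stress can exist only if $G$ is cubic, and it is nonzero on every edge. So if $G$ is not cubic, Theorem \ref{acyclic} gives the coloring.

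If $G$ is cubic, then its vertex and edge connectivity agree, so a minimum edge cut has one or two edges. Both sides of it are connected. If it has two edges, then they are disjoint, since otherwise the third edge at their common end would be a bridge. Contracting one side or the other gives two simple connected graphs that are not cubic. Color both by Theorem \ref{acyclic}, and permute the colors so that the colorings agree on the cut. Their union is acyclic, because a two-colored cycle crossing the cut would contract to a two-colored cycle. The values of a stress across the cut add up to zero. This is impossible for one nonzero vector or for two non-parallel ones.

Thus stresses occur only on the hyperplanes $t_i=t_j$. Each of these contains a point with two coordinates $0$ and two coordinates $1$, where there is no stress by Lemma \ref{forests}. Hence the points with a stress contain no hypersurface.
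\end{proof}

\subsection{Preliminaries}\label{prelim}
For the rest of this section we work over $\Q(\lambda)$, where $\lambda$ is an indeterminate, with
$$d_1=(1,0),\qquad d_2=(1,\lambda),\qquad d_3=(1,1),\qquad d_4=(0,1).$$
A linear map takes the four vectors $(1,t_i)$ to multiples of these, with $\lambda$ a cross-ratio of the $t_i$. So a coprime coloring has no obstruction here either.

Let $U=\{\pm\lambda^a(1-\lambda)^b: a,b\in\mathbb Z\}$, and call its elements {\em units}. All determinants $[d_i,d_j]$ with $i\ne j$ are units. Put
$$P_1=1-\lambda,\qquad P_2=-1,\qquad P_3=\lambda,\qquad\mbox{so that}\qquad P_1+P_2+P_3=0.$$

\begin{lemma}\label{units}
Let $\tau\in U$ and $\tau-1\in\kappa U$, where $\kappa>0$ is rational. Then either $\kappa=2$ and $\tau=-1$, or $\kappa=1$ and $\tau=-P_a/P_b$ for some $a\ne b$.
\end{lemma}
\begin{proof}
Write $\tau=F/H$ with coprime polynomials $F,H\in U$. Then $F-H=\kappa N$ for a polynomial $N\in U$, and $F,H,N$ are pairwise coprime. Only two irreducible factors are available, so one of the three is constant. If two are constant, then all are, and we get the first case. Otherwise they are $\pm1$, $\pm\lambda^m$ and $\pm(1-\lambda)^{m'}$ in some order, with $m,m'\ge1$. Comparing degrees gives $m=m'$, and the coefficient of $\lambda$ gives $m=1$. So $F-H-\kappa N=0$ is the relation $P_1+P_2+P_3=0$ up to order and sign, and we get the second case.
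\end{proof}

Let $G$ be cubic and let $C$ be an oriented cycle. If $C$ enters a vertex on color $i$ and leaves it on color $j$, and the third color there is $l$, give this vertex the factor $[d_i,d_l]/[d_j,d_l]$. The {\em gain} of $C$ is the product of these factors. The {\em gain group} $\Gamma\subseteq U$ of the coloring is generated by the gains of all cycles.

Follow the coefficients of a nowhere zero flow along $C$. At a vertex $x$ the coefficient is multiplied by the factor of $x$ and by $\rho_{\rm out}(x)/\rho_{\rm in}(x)$, the ratio of the multipliers of the two edges of $C$. We return to the same coefficient, so
\begin{equation}\label{eq:gain}
{\rm gain}(C)=\prod_{x\in C}\frac{\rho_{\rm in}(x)}{\rho_{\rm out}(x)}.
\end{equation}
Rescaling the $d_i$ does not change the gains. Any three of them can be rescaled to have sum zero, and then every factor formed from these three is $-1$. Therefore
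\begin{equation}\label{eq:three}
{\rm gain}(C)=(-1)^{|C|}\quad\mbox{if only three colors occur at the vertices of $C$.}
\end{equation}

The next lemma takes the place of coprimality for $3$-connected graphs. It shows that two suitable cycles exclude all obstructions at once.

\begin{lemma}\label{gaingroup}
Let $G$ be a $3$-connected cubic graph, colored with four colors. If $\Gamma=\{1\}$, or if $\Gamma$ strictly contains $\{1,-1\}$, then there is no obstruction.
\end{lemma}
\begin{proof}
Let $\varphi$ be an obstruction of type $(u,v,i)$. It cannot be supported on an edge $uv$ alone. As $G-\{u,v\}$ is connected, Lemma \ref{spread} lets us scale $\varphi$ so that the coefficients on all edges other than $uv$ are units.

If $uv$ is an edge, change the value on it so that its multiplier at $u$ equals that of a second edge at $u$. The excess at $u$ stays nonzero, since $c(uv)\ne i$, and it becomes parallel to the third edge at $u$. Let $i$ now denote the color of that edge. So in all cases every coefficient is a unit, and
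$$\partial\varphi(u)=-\partial\varphi(v)=R\,d_i,\qquad R\ne0.$$
Taking a determinant with another $d_j$ shows that $R$ is a sum of units.

There are two edges at $u$, both different from $uv$, with different multipliers. They lie on a cycle avoiding $v$, whose gain is not $1$ by (\ref{eq:gain}). Thus $\Gamma\ne\{1\}$, and so $\Gamma$ strictly contains $\{1,-1\}$.

Suppose that $R$ vanishes at some $\lambda_0\in\CC\setminus\{0,1\}$. Substituting $\lambda_0$ turns $\varphi$ into a nowhere zero stress. By (\ref{eq:gain}), every element of $\Gamma$ then takes the value $1$ at $\lambda_0$, which is false for $-1$. Hence $R\in\kappa U$ for a rational $\kappa>0$.

Let $\rho_1,\rho_2,\rho_3$ be the multipliers at $u$ or at $v$. Then
$$(\rho_1-\rho_2)f_1+(\rho_3-\rho_2)f_3=\pm R\,d_i.$$
Taking the determinant with $f_3$ shows that $\rho_1-\rho_2$ is zero or lies in $\kappa U$, and the same holds for the other two pairs. So Lemma \ref{units} applies, with the same $\kappa$, to every ratio $\tau\ne1$ of two multipliers at $u$ or at $v$.

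If $\kappa=2$, then all these ratios are $\pm1$, and (\ref{eq:gain}) gives $\Gamma\subseteq\{1,-1\}$, a contradiction. Let $\kappa=1$. A product of quotients $P_a/P_b$ is constant only if it equals $1$, so a product of three functions $-P_a/P_b$ is never $1$. Hence one of $\rho_1/\rho_2$, $\rho_2/\rho_3$, $\rho_3/\rho_1$ is $1$, and the other two are inverse to each other. This holds both at $u$ and at $v$. By (\ref{eq:gain}), $\Gamma$ lies in a group generated by two of
$$\lambda,\qquad 1-\lambda,\qquad -\lambda/(1-\lambda).$$
The only constant in such a group is $1$, which contradicts $-1\in\Gamma$.
\end{proof}

It remains to see that the indeterminate can be replaced by one fixed number for all graphs.

\begin{lemma}\label{special}
Let $G$ have maximum degree at most three. If a coloring with four colors has no obstruction over $\Q(\lambda)$, then it has none over $\R$ for $\lambda=2/5$.
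\end{lemma}
\begin{proof}
Evaluation at $2/5$ is injective on $U$, and its values are the numbers $\pm2^a3^b5^{-a-b}$. We claim that a sum of at most three units that vanishes at $2/5$ is identically zero. For two units this is injectivity. For three, scale the values by powers of $2$, $3$ and $5$ to integers with no common factor. These integers are pairwise coprime, and each is, up to sign, a product of the same number $m$ of primes from $\{2,3,5\}$. By parity $m\ne0$, so they are $\pm2^m,\pm3^m,\pm5^m$, which forces $m=1$. Thus the three units have, in some order, the same ratios as $P_1,P_2,P_3$ at $2/5$. By injectivity they have these ratios identically, and the claim follows.

Let $\varphi$ be an obstruction of type $(u,v,i)$ for $\lambda=2/5$. Split it into its restrictions to the edges meeting each component $X$ of $G-\{u,v\}$, and to the edge $uv$ if there is one. By Lemma \ref{spread}, every nonzero piece is a multiple of the value at $2/5$ of a flow $\psi$ whose nonzero coefficients are units. The multipliers of $\psi$ at a vertex of $X$ are units that agree at $2/5$, so they are equal. Thus every $\psi$ has zero excess outside $\{u,v\}$ over $\Q(\lambda)$.

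If the vectors $\partial\psi(u)$ span the plane at $2/5$, then they also span it over $\Q(\lambda)$, and a combination of the flows $\psi$ is an obstruction. Otherwise one of them is a nonzero multiple of $d_i$ at $2/5$. For this one, $[\partial\psi(u),d_i]$ is a sum of at most three units and vanishes at $2/5$. By the claim it is zero, so $\psi$ is an obstruction.
\end{proof}

\subsection{Proof}
We now construct colorings to which Lemma \ref{gaingroup} applies.

\begin{lemma}\label{class1}
Let $G\ne K_4$ be a $3$-connected cubic graph that is $3$-edge-colorable. Then it has a coloring with four colors for which $\Gamma$ equals $\{1\}$ or strictly contains $\{1,-1\}$.
\end{lemma}
\begin{proof}
Color $G$ with $1$, $3$ and $4$. If $G$ is bipartite, then $\Gamma=\{1\}$ by (\ref{eq:three}).

Otherwise let $C$ be a shortest odd cycle. It has no chord, so there is a vertex $x$ outside $C$. Suppose that all three neighbors of $x$ are on $C$. They cut $C$ into three arcs, one of which has odd length and forms an odd cycle with $x$. By minimality the other two arcs are single edges. Then $G$ has a triangle, so $|C|=3$ and $G=K_4$. Hence there is an edge $xy$ with both ends outside $C$.

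Recolor $xy$ with color $2$. The gain of $C$ is $-1$ by (\ref{eq:three}). As $G-y$ is $2$-connected, it has a cycle through $x$. The factor of this cycle at $x$ is $[d_i,d_2]/[d_j,d_2]$ for distinct $i,j\in\{1,3,4\}$, which is not constant. All its other factors are constant, so its gain is not $\pm1$.
\end{proof}

\begin{lemma}\label{class2a}
If a connected cubic graph is not $3$-edge-colorable, then $\Gamma\not\subseteq\{1,-1\}$ for every coloring with four colors.
\end{lemma}
\begin{proof}
Suppose that all gains are $\pm1$. Reduce modulo $2$ and substitute for $\lambda$ an element of $\F_4\setminus\F_2$. The four vectors remain pairwise non-parallel in $\F_4^2$, and all gains become $1$. Going along a spanning tree, choose one nonzero multiplier at each vertex, common to its three edges, so that $\varphi(x,y)=-\varphi(y,x)$ on the edges of the tree. This then holds on every other edge too, since its fundamental cycle has gain $1$. We obtain a nowhere zero stress.

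The plane $\F_4^2$ has five lines through the origin, and the stress uses at most four. Apply a linear form whose kernel is an unused line. Every edge receives a nonzero element of $\F_4$, and the three elements at each vertex add up to zero. So they are distinct, and we have a $3$-edge-coloring.
\end{proof}

\begin{lemma}\label{class2b}
If a $3$-connected cubic graph $G$ is not $3$-edge-colorable, then it has a coloring with four colors for which $-1\in\Gamma$.
\end{lemma}
\begin{proof}
Suppose first that $G$ has a triangle. Since $G$ is $3$-connected and is not $K_4$, contracting the triangle leaves a simple graph. Color it with four colors by Vizing's theorem. Give each side of the triangle the color of the edge that leaves the triangle at the opposite vertex. By (\ref{eq:three}) the triangle has gain $-1$.

Now let $G$ be triangle-free. By Petersen's theorem it has a perfect matching $M$, which gets color $4$. The cycles of $G-M$ will get colors $1,2,3$. One of them, $D_0$, is odd, as $G$ is not $3$-edge-colorable. It has at least five vertices, and by parity it does not cover $G$. A component of $G-V(D_0)$ has at least three neighbors on $D_0$. Two of these, $x_0$ and $y_0$, are not consecutive on $D_0$.

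Going through this component, we find distinct cycles $D_0,D_1,\dots,D_r$ of $G-M$, with $r\ge1$, and vertices $x_l\ne y_l$ on $D_l$ such that $y_lx_{l+1}\in M$. (Indices are taken modulo $r+1$.) Orient every $D_l$. Let $C$ consist of these matching edges and the arcs from $x_l$ to $y_l$.

For a vertex $w$ of $D_l$, let $\sigma(w)$ be the slope of the edge of $D_l$ leaving $w$ minus the slope of the edge entering $w$. If $a\in\{1,2,3\}$ is the color missing at $w$, then $\sigma(w)=\pm P_a$. The factor of $C$ is $1/\sigma(x_l)$ at $x_l$, it is $-\sigma(y_l)$ at $y_l$, and it is $1$ at all other vertices. So
$${\rm gain}(C)=\prod_{l=0}^r\frac{-\sigma(y_l)}{\sigma(x_l)}.$$

Choose $a_0,\dots,a_r\in\{1,2,3\}$ with $a_l\ne a_{l+1}$ for all $l$. On $D_l$, give color $a_{l+1}$ to one edge that contains $x_l$ but not $y_l$. Alternate the other two colors on the remaining path so that $a_l$ is missing at $x_l$. Then $a_{l+1}$ is missing at $y_l$, and the product telescopes to $\pm1$. Color the other cycles of $G-M$ properly in any way.

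Since $D_0$ is odd, the two edges that follow the edges at $x_0$, one on each side, both have color $a_0$. So we may swap the colors of the two edges of $D_0$ at $x_0$. This changes the sign of $\sigma(x_0)$ and does not affect $\sigma(y_0)$. In one of the two colorings the gain of $C$ is $-1$.
\end{proof}

To finish the proof of Theorem \ref{cubic}, consider a component different from $K_4$. It has a coloring with four colors and no obstruction over $\Q(\lambda)$. If it is a $3$-connected cubic graph, this follows from Lemma \ref{gaingroup} and the last three lemmas. Otherwise it follows from Lemma \ref{smallcut} and Theorem \ref{coprime}. By Lemmas \ref{special} and \ref{dual}, it has a proper representation with the slopes $0,2/5,1,\infty$. Multiplying the $y$-coordinates by five gives the slopes $0,2,5,\infty$.

A component $K_4$ is represented by four points on a horizontal line. Finally, translate the components one by one so that no new vertex falls on the finitely many lines of these slopes through the earlier vertices. \hfill$\square$

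\section{How dense can the graph be? and some open questions}
Theorem \ref{coprime} makes no assumption on the degrees. To use it for denser graphs, we show that a few decompositions into two forests can already certify coprimality.

\begin{lemma}\label{majority}
Let $T_1,\dots,T_q$ be sets of colors such that every color lies in more than $q/2$ of them. Suppose that for each $l$ the edges with color in $T_l$ form a forest, and so do the remaining edges. Then the coloring is coprime.
\end{lemma}
\begin{proof}
Regard the minors as polynomials in the $2k$ coordinates of $d_1,\dots,d_k$. By Lemma \ref{forests} they are not all zero. Let $g$ be their greatest common divisor. Every minor is homogeneous in each $d_i$, so $g$ is homogeneous in $d_i$ too, of some degree $r_i\ge0$. Put $r=\sum_i r_i$.

Applying the same matrix from $SL_2(\CC)$ to all the $d_i$ multiplies $A$ from the left by an invertible constant matrix. This preserves the linear span of the minors, so it multiplies $g$ by a nonzero scalar. These scalars define a homomorphism from $SL_2(\CC)$ to an abelian group. As $SL_2(\CC)$ is generated by commutators, $g$ is invariant.

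Fix $l$. Set $d_i=(1,0)$ for $i\in T_l$ and $d_i=(0,1)$ otherwise. By Lemma \ref{forests}, $g\ne0$ at this point. The diagonal matrix with entries $2$ and $1/2$ multiplies this value by $2^{s-(r-s)}$, where $s=\sum_{i\in T_l}r_i$. Hence $s=r/2$. Summing over $l$, we get
$$\sum_i r_i\,\bigl|\{l: i\in T_l\}\bigr|=\frac q2\sum_i r_i,$$
which forces all $r_i$ to be zero. So $g$ is constant. A non-constant common factor after the substitution $d_i=(1,t_i)$ would homogenize to a divisor of $g$, so there is none.
\end{proof}

The decompositions come from a theorem of van den Heuvel and Thomass\'e on matroids, which we state for graphs.

\begin{theorem}[\cite{HT}]\label{circular}
Let $q\ge j\ge1$ be integers. If $G$ has fractional arboricity at most $q/j$, then its edges can be partitioned into classes $E_1,\dots,E_q$ such that any $j$ cyclically consecutive classes form a forest together.
\end{theorem}

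\begin{proof}[Proof of Theorem \ref{sparse}]
For the first part, apply Theorem \ref{circular} with $q=2j-1$. Each class is a forest, so we can color it properly with $\Delta$ colors of its own. Let $T_l$ consist of the colors of $E_l,\dots,E_{l+j-1}$, with indices modulo $q$. The other $j-1$ classes are also consecutive, and every color lies in $j>q/2$ of the sets. By Lemma \ref{majority} the coloring is coprime, so by Theorem \ref{coprime} it has no obstruction over $\Q(t)$. Algebraically independent slopes embed $\Q(t)$ in $\R$, and Lemma \ref{dual} gives the representation.

For the second part, fix $k$. We may assume that no slope is vertical. A graph on $\{1,\dots,n\}$ represented with slopes $s_1,\dots,s_k$ is determined by which of the polynomials $y_u-y_v-s_i(x_u-x_v)$ vanish. By \cite{RBG}, $m$ polynomials of degree at most $d$ in $N$ variables have at most $\binom{md+N}{N}$ zero patterns. Here $md\le kn^2$ and $N=2n+k$, so there are at most $n^{2n+o(n)}$ such graphs.

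Fix an integer $L\ge1/\varepsilon$ and put $\gamma=4^{-2L-2}$. Let $H$ be the union of any two Hamiltonian paths on $\{1,\dots,n\}$. Greedily choose a set $W$ of $2\lfloor\gamma n\rfloor$ vertices whose pairwise distances in $H$ exceed $2L$, and add any perfect matching on $W$. There are at least $(n!/2)^2\lfloor\gamma n\rfloor!$ choices for the paths and the matching, and each graph arises from $2^{O(n)}$ of them. We get at least $n^{(2+\gamma)n-o(n)}$ graphs of maximum degree at most five. For large $n$, one of them has slope parameter greater than $k$.

It remains to bound the fractional arboricity. Take $m$ vertices that induce $b$ components in $H$. They span at most $2(m-b)$ edges of $H$. A component that contains $w\ge2$ vertices of $W$ has at least $w(L+1)$ vertices, so our set contains at most $b+(m-b)/L$ vertices of $W$. Hence it spans at most $b-1+(m-b)/L$ matching edges. The total is at most $(2+1/L)(m-1)$.
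\end{proof}

For $4$-regular graphs Lemma \ref{majority} does not apply, and we use positivity instead.

\begin{lemma}\label{hamilton}
Let $G$ be a $4$-regular graph that is the union of two Hamiltonian cycles. Suppose that every edge cut with at least two vertices on each side has more than four edges. Then $G$ has a proper representation with twelve slopes.
\end{lemma}
\begin{proof}
Delete a vertex $w$. What remains is the union of two edge-disjoint Hamiltonian paths $P$ and $Q$, which we orient. Define a matrix $N$, indexed by their edges, by putting $N_{ef}=1$ if $f$ lies on the path not containing $e$, between the two ends of $e$, and $N_{ef}=0$ otherwise. All row sums are at least two.

We claim that $N$ is irreducible. Let $Y$ be a non-empty set of edges such that $e\in Y$ and $N_{ef}=1$ imply $f\in Y$. Then the components of $Y\cap P$ and of $Y\cap Q$ have the same vertex sets. Such a set $X$ has $|X|\ge2$ and spans $2|X|-2$ edges, so only four edges of $G$ leave it. By the assumption $X=V(G)\setminus\{w\}$, and so $Y$ contains all edges of $P$ and $Q$.

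For $0\le\eta<1$, give the edges of each path the weights $a_e=1$ and $a_e=1+\eta$ alternately. By the Perron--Frobenius theorem there are $0<\mu\le1/2$ and a positive unit vector $z$, both continuous in $\eta$, with
$$z_e=\mu a_e\sum_fN_{ef}z_f.$$
Let $x_v$ be the sum of $z$ over the edges of $P$ before $v$, and let $y_v$ be the sum over the edges of $Q$ before $v$. Both coordinates are injective. An edge $e=uv$ of $P$ satisfies $|x_u-x_v|=\mu a_e|y_u-y_v|$, and the same holds for $Q$ with $x$ and $y$ exchanged. So for $\eta>0$ the edges of $Q$ use the four slopes $\pm\mu$, $\pm\mu(1+\eta)$, which lie in $(-1,1)$, and the edges of $P$ use their reciprocals.

Let $u\ne v$ be non-adjacent on $P$. Let $h_e$ be the change of $y$ along an edge $e$ of the subpath of $P$ between them. Then
$$\frac{|x_u-x_v|}{\mu|y_u-y_v|}=\frac{\sum_e a_e|h_e|}{\bigl|\sum_e h_e\bigr|}.$$
The signs of the $h_e$ do not depend on $\eta$. If they are all equal, then for $\eta>0$ this ratio lies strictly between $1$ and $1+\eta$. If not, then it exceeds $1$ at $\eta=0$, so it exceeds $1+\eta$ for all small $\eta$. Thus for small $\eta>0$ the four slopes of $P$ occur only on the edges of $P$. In particular, two consecutive edges of $P$ have different slopes. The same holds for $Q$, so we have a proper representation of $G-w$ with eight slopes.

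Finally, place $w$ so that the slopes from $w$ to the other vertices differ from each other, from these eight, and from all slopes determined by the other vertices. Only finitely many lines have to be avoided. Add the slopes of the four edges at $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quartic}]
With probability tending to one, a random $4$-regular graph is the union of two Hamiltonian cycles \cite{KW}, and at least $\alpha|X|$ edges leave every set $X$ of at most $n/2$ vertices, where $\alpha>0$ is a constant \cite{Bo}. If the cut condition of Lemma \ref{hamilton} fails, then the smaller side $X$ has $2\le|X|\le4/\alpha$ and spans at least $2|X|-2$ edges. As the graph is simple, $|X|\ge3$, so $X$ spans more than $|X|$ edges. The probability that there is a subgraph of bounded size with more edges than vertices tends to zero \cite{Wo}.
\end{proof}

The twelve slopes depend on the graph, so the argument says nothing about disjoint unions of many $4$-regular graphs. We do not know whether all graphs of maximum degree four have bounded slope parameter. We also do not know what happens in Theorem \ref{sparse} at fractional arboricity exactly two.

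Which four slopes can be used in Theorem \ref{cubic}? The proof works for any four slopes with transcendental cross-ratio, since Lemma \ref{special} is then not needed. It does not work for the four basic slopes, where $\lambda=1/2$ and evaluation is not injective on $U$. The graphs that can be represented with those slopes are known as queens graphs, see \cite{AB}. We expect that the failure is only one of the method.

\begin{conjecture}
Every cubic graph is a queens graph.
\end{conjecture}

\end{document}
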